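\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rd}{\mathbb{R}^3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\ta}{\tilde a}
\newcommand{\tf}{\tilde f}
\newcommand{\tK}{\tilde K}
\newcommand{\tR}{\tilde R}
\newcommand{\tW}{\tilde W}
\newcommand{\tth}{\tilde\theta}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
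\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The relativistic Boltzmann equation without cutoff]
{Well-posedness and propagation of chaos for the relativistic Boltzmann equation without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spatially homogeneous relativistic Boltzmann equation without angular cutoff is globally well posed for every initial probability measure with finite moments. The result covers hard interactions and all angular singularities of order $\nu\in(0,2)$. We also prove that the relativistic Kac particle system converges to the solution, at the rate $N^{-1/3+\e}$ in squared Wasserstein distance. The proof carries Tanaka's coupling to the rest frame of the collision partner and combines it with a double coupling.
\end{abstract}

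\maketitle

\section{Introduction and main results}

\subsection{The relativistic Boltzmann equation}
Consider a spatially homogeneous gas of identical particles, in units where the rest mass and the speed of light equal $1$. A particle of momentum $p\in\rd$ has energy $\jp p=(1+|p|^2)^{1/2}$ and four-momentum $\bp=(\jp p,p)$. With the Minkowski product $\mathbf v\circ\mathbf w=v^0w^0-v\cdot w$, a pair of particles has the invariants
\[
s=(\bp+\bq)\circ(\bp+\bq)=2+2(\jp p\jp q-p\cdot q),\qquad g=\sqrt{s-4}.
\]
The distribution $f_t$ of the momenta solves
\begin{equation}\label{be}
\partial_tf_t(p)=\int_{\rd}dq\int_{\mathbb S^2}d\omega\,\frac{g\sqrt s}{\jp p\jp q}\,\sigma(g,\theta)\big[f_t(p')f_t(q')-f_t(p)f_t(q)\big].
\end{equation}
Here $\bp'+\bq'=\bp+\bq$, the unit vector $\omega$ is the direction of $p'$ in the center-of-momentum frame, and $\theta$ is the angle between $p$ and $p'$ in that frame. We refer to \cite{CK} for the physical background.

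For long-range interactions the cross section $\sigma$ is not integrable near $\theta=0$. To our knowledge, uniqueness for \eqref{be} with large data has remained open in this case, and so has the derivation of \eqref{be} from a Kac particle system. We answer both questions for the kernels below.

\subsection{Assumptions}
By the usual symmetrization, $\sigma$ may be supported in $\theta\le\pi/2$. We assume that $\sigma(g,\theta)\sin\theta=\Phi(g)\beta(\theta)$, where for some $\nu\in(0,2)$ and $c_0,c_1>0$,
\begin{equation}\label{A1}
c_0\theta^{-1-\nu}\le\beta(\theta)\le c_1\theta^{-1-\nu},\qquad\theta\in(0,\pi/2].
\end{equation}
The function $B(g)=g\sqrt{g^2+4}\,\Phi(g)$ is assumed to be positive and $C^1$ on $(0,\infty)$, and to satisfy, for some $\alpha\in[0,1)$,
\begin{equation}\label{A2}
\begin{gathered}
g|B'(g)|\le c_1B(g),\qquad B(g)\le c_1(1+g)^{2+2\alpha},\\
\text{and, if }\alpha>0,\qquad B(g)\ge c_0g^{2+2\alpha}\quad\text{for }g\ge1.
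\end{gathered}
\end{equation}
All power laws $\Phi(g)=g^\rho$ with $-1\le\rho<2$ are allowed, with $\alpha=\max(\rho,0)/2$. This range contains the hard interactions of Jang and Strain \cite{JS}. Israel's choice $\Phi(g)=1/(gs)$, see \cite{CK}, is allowed too. Conditions \eqref{A1} and \eqref{A2} are in force throughout.

\subsection{Some notations}
For a probability measure $f$ on $\rd$ we set $m_k(f)=\int\jp p^kf(dp)$, so that $m_1(f)$ is the energy. Let $\cP_\infty$ be the set of those $f$ for which every $m_k(f)$ is finite. We write $\cW_2$ for the quadratic Wasserstein distance. For an integer $k\ge2$ we also use
\[
d_k(p,\tp)=(\jp p^k+\jp\tp^k)|p-\tp|^2,\qquad \cT_k(f,\tf)=\inf_\gamma\int d_k\,d\gamma\ \ge\ \cW_2^2(f,\tf),
\]
where $\gamma$ runs over the couplings of $f$ and $\tf$. The relative entropy of $f$ with respect to the probability density $J_0\propto e^{-\jp p}$ is denoted by $\cH(f)$. A \emph{J\"uttner distribution} is a probability density of the form $\exp(b-\mathbf u\circ\bp)$, with $b\in\mathbb R$ and $\mathbf u\in\mathbb R^4$.

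Define $G:[0,\infty)\to(0,\pi/2]$ by $\int_{G(z)}^{\pi/2}\beta(\theta)d\theta=z$, and set $G(\infty)=0$. By \eqref{A1}, $G(z)$ is comparable to $(1+z)^{-1/\nu}$, so that $G\in L^2$, and $z|G'(z)|\le CG(z)$ a.e. As in \cite[Lemma 1.1]{FGu}, for $r,\tilde r\ge0$,
\begin{equation}\label{G}
\int_0^\infty\big(G(z/r)-G(z/\tilde r)\big)^2dz\le C\,\frac{(r-\tilde r)^2}{r+\tilde r}.
\end{equation}
Indeed, for $\tilde r\le r$ the difference is at most $CG(z/r)(r-\tilde r)/r$. This follows from the bound on $G'$ if $\tilde r\ge r/2$, and is obvious otherwise.

\subsection{Weak solutions}
For $p\ne q$, the four-vectors orthogonal to $\bp$ and $\bq$ form a plane, on which minus the Minkowski product is a scalar product. Choose measurably an orthogonal basis $\mathbf I,\mathbf J$ of this plane, made of vectors of length $g$ which change sign when $p$ and $q$ are exchanged. Put
\[
\bG(p,q,\varphi)=(\Gamma^0,\Gamma)=\cos\varphi\,\mathbf I+\sin\varphi\,\mathbf J,
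\]
and $\bG=0$ if $p=q$. Then $d\omega=\sin\theta\,d\theta\,d\varphi$, and the collision reads
\begin{equation}\label{coll}
\bp'=\bp+\sin^2(\theta/2)(\bq-\bp)+\tfrac12\sin\theta\,\bG(p,q,\varphi),\qquad\bq'=\bp+\bq-\bp'.
\end{equation}
Let $R(p,q)=B(g)/(\jp p\jp q)$, with $B(0)=0$. For $z>0$, let $a(p,q,z,\varphi)$ be the jump $p'-p$ with angle $\theta=G(z/R(p,q))$. Note that $a(q,p,z,\varphi)=-a(p,q,z,\varphi)$. For $K\in[1,\infty]$ we define
\[
a_K=a\,\ind_{\{z\jp p\jp q\le K\}},\qquad
\cA_K\phi(p,q)=\int_0^\infty dz\int_0^{2\pi}d\varphi\,\big[\phi(p+a_K)-\phi(p)\big].
\]
Changing $z$ into $\theta$ shows that $\cA_\infty$ is the operator in the weak form of \eqref{be}. A finite $K$ removes the angles below $G(K/B(g))$. This cutoff is Lorentz invariant and leaves a jump rate of at most $2\pi K$.

\begin{defin}
A weakly continuous family $(f_t)_{t\ge0}$ of probability measures is a weak solution with cutoff $K$ if $m_3(f_t)$ is locally bounded and if, for all $\phi\in C^2(\rd)$ with bounded second derivatives and all $t\ge0$,
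\begin{equation}\label{wbe}
\int\phi\,df_t=\int\phi\,df_0+\int_0^t\iint\cA_K\phi(p,q)f_r(dp)f_r(dq)\,dr.
\end{equation}
A weak solution to \eqref{be} is one with $K=\infty$.
\end{defin}

Lemma \ref{elem} below gives $|\cA_K\phi|\le C_\phi(\jp p\jp q)^\alpha(\jp p^2+\jp q^2)$, so that \eqref{wbe} makes sense.

\subsection{The particle system}
The relativistic version of Kac's model \cite{Kac} is the Markov process $(P^1_t,\dots,P^N_t)$ with generator
\[
\cL_{N,K}\phi(p_1,\dots,p_N)=\frac1N\sum_{i<j}\int_0^\infty dz\int_0^{2\pi}d\varphi\,
\big[\phi(\dots,p_i+a_K,\dots,p_j-a_K,\dots)-\phi(p_1,\dots,p_N)\big],
\]
where $a_K=a_K(p_i,p_j,z,\varphi)$. Every collision conserves momentum and energy. For $K<\infty$ this is a jump process with bounded rates. The system without cutoff, $K=\infty$, is constructed in Proposition \ref{master}.

\subsection{Main results}

\begin{theo}\label{wp}
Let $f_0\in\cP_\infty$.

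(i) There is a unique weak solution $(f_t)_{t\ge0}$ to \eqref{be} starting from $f_0$. It conserves momentum and energy. Each moment $m_k(f_t)$ is locally bounded, and is bounded on $[0,\infty)$ if $\alpha>0$.

(ii) Let $(\tf_t)$ be the solution starting from $\tf_0\in\cP_\infty$, and let $T>0$. There is $k_0$, depending only on the kernel, on $T$ and on a bound for $m_9(f_0)+m_9(\tf_0)$, such that for $k\ge k_0$,
\[
\sup_{[0,T]}\cT_k(f_t,\tf_t)\le C\,\cT_k(f_0,\tf_0).
\]
The constant $C$ depends on the kernel, on $k$, on $T$ and on a bound for finitely many moments of $f_0$ and $\tf_0$.

(iii) If $\cH(f_0)<\infty$, then $t\mapsto\cH(f_t)$ is non-increasing, so that $f_t$ has a density. If in addition $\alpha>0$, then $f_t$ converges in $\cW_2$, as $t\to\infty$, to the J\"uttner distribution with the momentum and the energy of $f_0$.
\end{theo}

\begin{theo}\label{chaos}
Let $f_0\in\cP_\infty$ and let $(f_t)$ be the weak solution to \eqref{be}. Start the particle system with generator $\cL_{N,K}$ from independent $f_0$-distributed momenta, and set $\mu^{N,K}_t=N^{-1}\sum_i\delta_{P^i_t}$. For all $T>0$ and $\e\in(0,1)$ there is $C$ such that, for all $N\ge2$ and $K\in[1,\infty]$,
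\[
\sup_{[0,T]}\E\big[\cW_2^2(\mu^{N,K}_t,f_t)\big]\le C\big(N^{-1/3}+K^{1-2/\nu}\big)^{1-\e}.
\]
In particular, the system without cutoff converges at the rate $N^{-(1-\e)/3}$.
\end{theo}

\subsection{Known results, approaches and comments}
The large-data results that we know for the relativistic Boltzmann equation assume an angular cutoff. In the inhomogeneous case, Dudy\'nski and Ekiel-Je\.zewska \cite{DE} built renormalized solutions, and Andr\'easson \cite{An} proved that they converge to equilibrium. The homogeneous theory is due to Strain and Yun \cite{SY}; see also Lee and Rendall \cite{LR} and Jang, Strain and Yun \cite{JSY}. Without cutoff, Jang and Strain \cite{JS} proved global well-posedness for the inhomogeneous equation close to a J\"uttner distribution, for $\nu\in(0,1)$. Theorem \ref{wp} requires neither smallness nor regularity of the data, and it includes $\nu\in[1,2)$. The closest uniqueness result is that of Strain and Wang \cite{SW}, who used a coupling to treat bounded solutions of the relativistic Landau equation. We know of no earlier rate of propagation of chaos for \eqref{be}.

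Much more is known for classical particles. Uniqueness without cutoff goes back to Tanaka \cite{Ta} for Maxwell molecules. It was extended to other potentials by Desvillettes and Mouhot \cite{DM}, Fournier and Gu\'erin \cite{FGu}, Fournier and Mouhot \cite{FMo} and Heydecker \cite{He}. Rates of propagation of chaos can be found in \cite{MM,FMi,CF2,He,LXZ,LXZ2}.

Our proof of Theorem \ref{chaos} follows the double coupling used by Liu, Xu and Zhang \cite{LXZ} for classical hard potentials. Optimal transport first couples the particles with nonlinear processes that are not independent, and a second coupling then makes blocks of these processes independent. This scheme was introduced by Cortez and Fontbona \cite{CF1,CF2}, building on \cite{FGM}, and was also used in \cite{FG2}. The substitution $\theta=G(z/R)$ is taken from \cite{FGu,FMi}.

The classical estimates behind this scheme fail for \eqref{be}. The circle described by $\Gamma$ is not a uniformly Lipschitz function of $(p,q)$. Moreover, the rate $R$ is not a function of $p-q$, and it can be as large as $(\jp p\jp q)^\alpha$. Our main observation is that one should vary a single momentum at a time, in the rest frame of the other one, where the classical geometry is recovered. Each boost costs a power of the energy of the \emph{partner}, and such a loss is harmless once the partner is averaged out. Only a factor $\jp p^\alpha$ is left in front of the error $|p-\tp|^2$. We absorb it by putting a large weight in the cost, an idea of Fournier and Heydecker \cite{FH} and Heydecker \cite{He}. To compare arbitrary weak solutions, we differentiate the transport cost by duality, in the spirit of \cite{ACJ}.

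We do not treat kernels for which $B$ is unbounded at $g=0$, that is $\rho<-1$. The constants depend on $T$, and we do not claim that the exponent $1/3$ is optimal.

\subsection{Plan of the paper}
Section 2 contains the estimates on one collision. Theorem \ref{wp} is proved in Section 3. Section 4 constructs the first coupling. Section 5 constructs the second one and proves Theorem \ref{chaos}. The letters $c,C$ denote positive constants and $n$ an integer. They may change from line to line, and they never depend on $N$ or $K$ unless this is stated. In Section 2, a constant without index depends only on the kernel.

\section{Preliminaries}

We abbreviate $x=\jp p$, $y=\jp q$, $R=R(p,q)$ and $\lambda=\sin^2(\theta/2)$. Quantities attached to a second pair $(\tp,\tq)$ carry a tilde.

\begin{lem}\label{elem}
(i) We have $R\le C(xy)^\alpha$. If $\alpha>0$ and $x\ge5y$, then $R\ge c\,x^\alpha y^{-3}$.

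(ii) We have $\jp{p'}=X+\zeta$, where $X=(1-\lambda)x+\lambda y$, $\int_0^{2\pi}\zeta\,d\varphi=0$ and $|\zeta|\le\theta\sqrt{xy}$. Moreover
\[
|p'-p|\le C\theta(x+y),\qquad\Big|\int_0^{2\pi}(p'-p)\,d\varphi\Big|\le C\theta^2(x+y).
\]
\end{lem}

\begin{proof}
(i) Since $1+|p||q|\le xy$, we have $s\le4xy$, which gives the upper bound. Next, $xy-p\cdot q\ge x(y-|q|)\ge x/(2y)$. If $x\ge5y$, this gives $g^2\ge x/y-2\ge3x/(5y)\ge1$, and the lower bound follows from \eqref{A2}.

(ii) The time component of \eqref{coll} is
\[
\jp{p'}=\cos^2(\theta/2)\,x+\sin^2(\theta/2)\,y+\sin(\theta/2)\cos(\theta/2)\,\Gamma^0 .
\]
This is positive for every $\theta\in[0,\pi]$, and remains so when $\bG$ is replaced by $-\bG$. Hence $|\Gamma^0|\le2\sqrt{xy}$, and $|\Gamma|^2=g^2+(\Gamma^0)^2\le8xy$. All the claims follow, because $\bG$ has zero mean in $\varphi$.
\end{proof}

The next lemma is the relativistic form of Tanaka's trick. An \emph{isometry} of the circle is a map $\tau\varphi=\pm\varphi+\varphi_0$ modulo $2\pi$.

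\begin{lem}\label{rest}
Let $p,\tp,q\in\rd$ and $\tR=R(\tp,q)$.

(i) There is an isometry $\tau$, measurable in $(p,\tp,q)$, such that for all $\varphi$,
\[
|\Gamma(p,q,\varphi)-\Gamma(\tp,q,\tau\varphi)|\le6y^2|p-\tp|.
\]
In particular, $|\Gamma(p,q,\varphi)|\le6y^2|p-q|$.

(ii) We have $|R-\tR|\,\big(|p-q|\wedge|\tp-q|\big)\le Cy^2(R\vee\tR)|p-\tp|$.
\end{lem}

\begin{proof}
Let $L$ be the boost with $L\bq=(1,0)$. The Euclidean operator norms of $L$ and $L^{-1}$ equal $y+|q|\le2y$. Write $L\bp=(\jp u,u)$ and $L\tilde\bp=(\jp{\tilde u},\tilde u)$. Since $\jp\cdot$ is $1$-Lipschitz,
\begin{equation}\label{boost}
|u-\tilde u|\le3y|p-\tp|,\qquad|p-q|\le3y|u|.
\end{equation}
If $|u|=\sinh\eta$, then $g^2=2(\jp u-1)$, that is $g=2\sinh(\eta/2)$. Therefore
\begin{equation}\label{gu}
\frac g{|u|}=\frac1{\cosh(\eta/2)}\le1,\qquad
0\le\frac{dg}{d|u|}=\frac{\cosh(\eta/2)}{\cosh\eta}\le\frac g{|u|}.
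\end{equation}

(i) By \eqref{gu}, the map $u\mapsto U=gu/|u|$ is $1$-Lipschitz. The circle described by $L\bG(p,q,\cdot)$ is $\{(0,v):v\perp U,\ |v|=|U|\}$. Let $e$ be a unit vector orthogonal to $U$ and $\tilde U$. Parametrize this circle by $v(\varphi)=\cos\varphi\,|U|e+\sin\varphi\,e\times U$, and the circle of $(\tp,q)$ in the same way. Then
\[
|v(\varphi)-\tilde v(\varphi)|^2=\cos^2\varphi\,(|U|-|\tilde U|)^2+\sin^2\varphi\,|U-\tilde U|^2\le|u-\tilde u|^2 .
\]
These parametrizations differ from the original ones by isometries. We apply $L^{-1}$ and use \eqref{boost}. The last claim is the case $\tp=q$.

(ii) By \eqref{boost} and \eqref{gu}, $|\nabla_p\log g|\le3y/|u|\le9y^2/|p-q|$. Also $1/x\le2y/|p-q|$. Thus \eqref{A2} gives $|\nabla_p\log R|\le Cy^2/|p-q|$. Put $\ell=|p-q|\wedge|\tp-q|$. If $|p-\tp|\ge\ell/2$, the claim is obvious. Otherwise the segment $[p,\tp]$ stays at distance at least $\ell/2$ from $q$. Then $|\log(R/\tR)|\le Cy^2|p-\tp|/\ell$, and $|R-\tR|\le(R\vee\tR)|\log(R/\tR)|$.
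\end{proof}

We now vary both momenta. For $\pp=(p,\tp)$ and $\qq=(q,\tq)$, put
\[
\delta=p-\tp,\qquad\delta_*=q-\tq,\qquad\Lambda=\Lambda(\pp)=\jp p\vee\jp\tp,\qquad\Lambda_*=\Lambda(\qq).
\]
Let $\theta=G(z/R)$ and $\tth=G(z/\tR)$, where now $\tR=R(\tp,\tq)$. Given an isometry $\tau$, write $a=a(p,q,z,\varphi)$, $\ta=a(\tp,\tq,z,\tau\varphi)$ and
\[
\Delta=a-\ta=\Delta_1+\Delta_2,\qquad\Delta_1=\lambda(q-p)-\tilde\lambda(\tq-\tp).
\]
The term $\Delta_1$ does not depend on $\varphi$, and $\Delta_2$ has zero mean in $\varphi$.

\begin{lem}\label{jump}
There is a measurable choice $\tau=\tau(\pp,\qq)$ for which
\begin{align}
\int_0^\infty\!\!\int_0^{2\pi}|\Delta|^2\,d\varphi\,dz&\le C\big(\Lambda_*^9\Lambda^\alpha|\delta|^2+\Lambda^9\Lambda_*^\alpha|\delta_*|^2\big),\label{E1}\\
\int_0^\infty|\Delta_1|\,dz&\le C\big(\Lambda_*^3\Lambda^\alpha|\delta|+\Lambda^3\Lambda_*^\alpha|\delta_*|\big).\label{E2}
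\end{align}
\end{lem}

\begin{proof}
Assume first that $q=\tq$, and take $\tau$ from Lemma \ref{rest}. By symmetry we may suppose that $\ell=|p-q|\le|\tp-q|$. We have
\[
\Delta_1=(\lambda-\tilde\lambda)(q-p)-\tilde\lambda\delta,\qquad
2\Delta_2=(\sin\theta-\sin\tth)\Gamma+\sin\tth\,(\Gamma-\tilde\Gamma).
\]
Lemma \ref{rest}-(i) gives $|\Delta|\le Cy^2(|\theta-\tth|\ell+\tth|\delta|)$. By \eqref{G} and Lemma \ref{rest}-(ii), the left side of \eqref{E1} is at most
\[
Cy^4\Big(\frac{(R-\tR)^2}{R+\tR}\,\ell^2+\tR|\delta|^2\Big)\le Cy^8(R\vee\tR)|\delta|^2 .
\]
The sign of $\lambda-\tilde\lambda$ does not depend on $z$, so that $\int_0^\infty|\lambda-\tilde\lambda|\,dz=C|R-\tR|$. Hence the left side of \eqref{E2} is at most $Cy^2(R\vee\tR)|\delta|$. We conclude with $R\vee\tR\le Cy\Lambda^\alpha$.

In general, we pass from $(p,q)$ to $(\tp,q)$ and then to $(\tp,\tq)$, and we compose the two isometries. The second step is the first one with the roles of the particles exchanged, because $a$ is antisymmetric.
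\end{proof}

From now on $\tau$ is this isometry. By \eqref{E1}, $\cA_K\phi$ is continuous when $K<\infty$ and $\phi$ is continuous. For $K,\tK\in[1,\infty]$ we introduce the coupled operator
\[
\cJ^{K,\tK}\Psi(\pp,\qq)=\int_0^\infty dz\int_0^{2\pi}d\varphi\,\big[\Psi(p+a_K,\tp+\ta_{\tK})-\Psi(p,\tp)\big],\qquad\cJ=\cJ^{\infty,\infty}.
\]
Let $\Psi$ be $C^2$, with derivatives of polynomial growth. By Taylor's formula and Lemma \ref{elem}-(ii), for $\iota,\tilde\iota\in\{0,1\}$,
\begin{equation}\label{taylor}
\Big|\int_0^{2\pi}\big[\Psi(p+\iota a,\tp+\tilde\iota\ta)-\Psi(p,\tp)\big]d\varphi\Big|\le C_\Psi(\Lambda\Lambda_*)^n(\theta^2+\tth^2).
\end{equation}
Since $G(z)\le Cz^{-1/\nu}$, we also have
\begin{equation}\label{tail}
\int_0^\infty\theta^2dz\le C(\Lambda\Lambda_*)^\alpha,\qquad
\int_{K/(\Lambda\Lambda_*)}^\infty\theta^2dz\le C(\Lambda\Lambda_*)^{4/\nu}K^{1-2/\nu},
\end{equation}
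and the same holds for $\tth$. Consequently
\begin{equation}\label{cuterr}
|\cJ^{K,\tK}\Psi|\le C_\Psi(\Lambda\Lambda_*)^n,\qquad
|\cJ^{K,\tK}\Psi-\cJ\Psi|\le C_\Psi(\Lambda\Lambda_*)^n(K\wedge\tK)^{1-2/\nu}.
\end{equation}
Taking for $\Psi$ a function of $p$ alone gives the same bounds for $\cA_K$.

We next give inequalities of Povzner type; see \cite{SY} for the cutoff case.

\begin{lem}\label{povz}
Let $k\ge2$ be an integer.

(i) For $\theta\le\pi/2$, we have $\frac1{2\pi}\int_0^{2\pi}\jp{p'}^kd\varphi\le(1-\lambda)^kx^k+C_k\theta^2x^{k-1}y^k$.

(ii) Let $\mu\in\cP_\infty$ with $m_1(\mu)\le E$, and let $I_k=\iint\cA_K\jp\cdot^k\,d\mu\,d\mu$. Then $I_k\le C_{k,E}\,m_k(\mu)$ for all $K\in[1,\infty]$. If $\alpha>0$ and $K=\infty$, then $I_k\le C_{k,E}-c_{E}\,m_k(\mu)$.
\end{lem}

\begin{proof}
We expand $(X+\zeta)^k$ to second order in $\zeta$, using $\jp{p'}\le x+y$, and we expand $X^k$ by the binomial formula. This gives
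\[
\frac1{2\pi}\int_0^{2\pi}\jp{p'}^kd\varphi\le(1-\lambda)^kx^k+\lambda^ky^k+C_k\theta^2(x^{k-1}y+xy^{k-1}),
\]
which implies (i). We have $1-(1-\lambda)^k-\lambda^k\ge\lambda\ge c\theta^2$, because $\lambda\le1/2$. Moreover $\int_0^{K/(xy)}\theta^2dz$ is comparable to $R_K=R\wedge(K/(xy))$. Symmetrizing in $(p,q)$, we get
\[
I_k\le\iint R_K\big(-c\,x^k+C_kx^{k-1}y\big)\mu(dp)\mu(dq).
\]
If $\alpha=0$, then $R_K\le C$ and we are done.

Let $\alpha>0$. Put $h(x)=x^\alpha\wedge(K/x)$ and $Z_j=\int h(x)x^j\mu(dp)$. Since $xh(x)=x^{1+\alpha}\wedge K\ge1$, Lemma \ref{elem}-(i) gives $R_K\le Ch(x)h(y)$, and $R_K\ge c\,h(x)y^{-3}$ when $x\ge5y$. As $\mu(y\le2E)\ge1/2$, we obtain
\[
I_k\le-c_EZ_k+C_{k,E}+C_kZ_{k-1}Z_1 .
\]
For $1\le j\le k-1$ and $r\ge1$, splitting at $x=r$ gives $Z_j\le r^{j-1+\alpha}E+r^{j-k}Z_k$. With $r=Z_k^{1/(k-1+\alpha)}\ge1$, we find
\[
Z_{k-1}Z_1\le(E+1)^2Z_k^{(k-2+2\alpha)/(k-1+\alpha)} .
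\]
The exponent is smaller than $1$ since $\alpha<1$. Hence $I_k\le C_{k,E}-c_EZ_k/2$. Finally, $Z_k\ge m_k(\mu)$ when $K=\infty$.
\end{proof}

Here is the central estimate. It is essential that $C_0$ does not depend on $k$.

\begin{lem}\label{main}
There are a constant $C_0$ and a sequence $\kappa_k\to\infty$ of positive numbers with the following property. For each integer $k\ge2$ there are $C_k$ and $n=n(k)$ such that, for all $\pp,\qq$ and $K,\tK\in[1,\infty]$,
\begin{align*}
\cJ^{K,\tK}d_k(\pp,\qq)\le{}&\big(C_0\Lambda_*^9-\kappa_k\Lambda_*^{-3}\big)\Lambda^\alpha d_k(\pp)+C_0\Lambda^9\Lambda_*^\alpha d_k(\qq)\\
&+C_k\big(\Lambda_*^nd_k(\pp)+\Lambda^nd_k(\qq)\big)+C_k(\Lambda\Lambda_*)^n(K\wedge\tK)^{1-2/\nu}.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{cuterr} we may take $K=\tK=\infty$. Call a term \emph{negligible} if it is bounded by $C_k(\Lambda_*^nd_k(\pp)+\Lambda^nd_k(\qq))$ for some $C_k$ and $n$ depending on $k$. Note that $\Lambda^k|\delta|^2\le d_k(\pp)\le2\Lambda^k|\delta|^2$. We will use two remarks.

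(a) Any term $C_k(\Lambda\Lambda_*)^n|\delta||\delta_*|$ is negligible, because it is bounded by $C_k(\Lambda_*^{2n}|\delta|^2+\Lambda^{2n}|\delta_*|^2)$.

(b) Any term $C_k\Lambda^{k+\alpha-1/2}\Lambda_*^n|\delta|^2$ is at most $\Lambda^\alpha d_k(\pp)$ plus a negligible term. To see this, distinguish whether or not $\Lambda^{1/2}\ge C_k\Lambda_*^n$.

With $w=\jp p^k+\jp\tp^k$ and $w'=\jp{p'}^k+\jp{\tp'}^k$, the integrand of $\cJ d_k$ is
\[
w'|\delta+\Delta|^2-w|\delta|^2=(w'-w)|\delta|^2+w'\big(|\Delta|^2+2\delta\cdot\Delta_1\big)+2w'\,\delta\cdot\Delta_2 .
\]
Let $T_1,T_2,T_3$ be the integrals of these three terms.

\emph{Step 1.} By Lemma \ref{povz}-(i),
\[
\int_0^\infty\!\!\int_0^{2\pi}(\jp{p'}^k-x^k)\,d\varphi\,dz\le R\big(-\kappa_k'x^k+C_kx^{k-1}y^k\big),
\]
where $\kappa_k'=2\pi\int_0^{\pi/2}(1-\cos^{2k}(\theta/2))\beta(\theta)d\theta$. Since $\beta$ is not integrable, $\kappa_k'\to\infty$ by monotone convergence. If $\alpha>0$, Lemma \ref{elem}-(i) gives $Rx^k\ge c\,x^{k+\alpha}y^{-3}-C_ky^{k+1}$. The same bounds hold for $(\tp,\tq)$. With $\kappa_k=c\kappa_k'/2$, remark (b) yields
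\[
T_1\le(1-\kappa_k\Lambda_*^{-3})\Lambda^\alpha d_k(\pp)+\text{negligible terms}.
\]
This also holds if $\alpha=0$, because $\kappa_k\Lambda_*^{-3}d_k(\pp)$ is then itself negligible.

\emph{Step 2.} Conservation of energy gives $w'\le2(\Lambda+\Lambda_*)^k$. Thus $w'$ is bounded both by $4\Lambda^k+C_k\Lambda_*^k$ and by $4\Lambda_*^k+C_k\Lambda^k$. By Lemma \ref{jump},
\[
T_2\le C(\Lambda+\Lambda_*)^k\big(\Lambda_*^9\Lambda^\alpha|\delta|^2+\Lambda^9\Lambda_*^\alpha|\delta_*|^2+\Lambda^3\Lambda_*^\alpha|\delta||\delta_*|\big).
\]
We use the first bound for the term in $|\delta|^2$, the second one for the term in $|\delta_*|^2$, and remark (a) for the last term. We get
\[
T_2\le C\Lambda_*^9\Lambda^\alpha d_k(\pp)+C\Lambda^9\Lambda_*^\alpha d_k(\qq)+\text{negligible terms},
\]
with $C$ independent of $k$.

\emph{Step 3.} Since $\Delta_2$ has zero mean in $\varphi$, we may replace $w'$ in $T_3$ by $w'-X^k-\tilde X^k$. By Lemma \ref{elem}-(ii),
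\[
|w'-X^k-\tilde X^k|\le C_k(\theta+\tth)\Lambda^{k-1/2}\Lambda_*^k .
\]
Moreover $\int|\Delta_2|^2d\varphi\le\int|\Delta|^2d\varphi$. The Cauchy--Schwarz inequality, \eqref{tail} and \eqref{E1} then give
\[
|T_3|\le C_k\Lambda^{k+\alpha-1/2}\Lambda_*^n|\delta|^2+C_k(\Lambda\Lambda_*)^n|\delta||\delta_*| .
\]
Remarks (a) and (b) complete the proof.
\end{proof}

We record the integrated form of this lemma. Let $\gamma,\gamma_*$ be probability measures on $\rd\times\rd$. Suppose that under each of them, the mean of $\Lambda^9$ is at most $M$ and the mean of $\Lambda^{n(k)}$ is at most $M'$. Jensen's inequality gives $\int\Lambda^{-3}d\gamma_*\ge M^{-1/3}$, so that
\begin{equation}\label{integ}
\begin{split}
\iint\cJ^{K,\tK}d_k\,d\gamma\,d\gamma_*\le{}&(C_0M-\kappa_kM^{-1/3})\int\Lambda^\alpha d_k\,d\gamma+C_0M\int\Lambda^\alpha d_k\,d\gamma_*\\
&+C_{k,M'}\Big(\int d_k\,d\gamma+\int d_k\,d\gamma_*+(K\wedge\tK)^{1-2/\nu}\Big).
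\end{split}
\end{equation}

\section{Stability and well-posedness}

\subsection{Moments}

\begin{lem}\label{mom}
Let $(f_t)$ be a weak solution with cutoff $K\in[1,\infty]$ and $f_0\in\cP_\infty$. It conserves momentum and energy, and for all integers $k\ge2$,
\[
m_k(f_t)\le e^{C_{k,E}t}m_k(f_0),\qquad E=m_1(f_0).
\]
If $\alpha>0$ and $K=\infty$, then $\sup_{t\ge0}m_k(f_t)<\infty$.
\end{lem}

\begin{proof}
The conservation laws follow by testing with $p$ and $\jp p$ and symmetrizing. To show that the moments are finite, we truncate, as is classical \cite{MW}. For $L\ge1$, define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(r)=(r\wedge L)^{k-2}$. Then $\psi(r)\ge c_kr^2\psi''(r)$, and $\psi(\jp p)$ is an admissible test function. By convexity, $\psi(X)+\psi(x+y-X)\le\psi(x)+\psi(y)$. Hence the mean in $\varphi$ of $\psi(\jp{p'})+\psi(\jp{q'})-\psi(x)-\psi(y)$ is at most
\[
\theta^2xy\,\psi''(x+y)\le C_k\theta^2xy\big(\psi''(x)+\psi''(y)\big).
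\]
As $R\le Cxy$, we obtain $\frac d{dt}\int\psi(\jp p)df_t\le C_km_2(f_t)\int\psi(\jp p)df_t$. We apply Gr\"onwall's lemma and let $L\to\infty$. Thus all moments are locally bounded. By \eqref{cuterr} and dominated convergence, \eqref{wbe} now extends to $\phi=\jp\cdot^k$, and Lemma \ref{povz}-(ii) concludes the proof.
\end{proof}

\subsection{The stability estimate}

\begin{prop}\label{stab}
Let $(f_t)$ and $(\tf_t)$ be weak solutions with cutoffs $K,\tK\in[1,\infty]$ and data in $\cP_\infty$. Let $T>0$. With $k_0$ and $C$ as in Theorem \ref{wp}-(ii), for $k\ge k_0$,
\[
\sup_{[0,T]}\cT_k(f_t,\tf_t)\le C\big(\cT_k(f_0,\tf_0)+(K\wedge\tK)^{1-2/\nu}\big).
\]
\end{prop}

\begin{proof}
By Lemma \ref{mom}, $m_9(f_t)+m_9(\tf_t)\le M$ on $[0,T]$, with $M$ independent of the cutoffs. We choose $k_0$ so that $\kappa_k\ge2C_0M^{4/3}$ for $k\ge k_0$, and we fix such a $k$.

For $L\ge1$, let $\chi$ be smooth, concave and non-decreasing, with $\chi(r)=r$ on $[0,L]$ and $\chi$ constant on $[2L,\infty)$. Let $D(t)$ be the optimal transport cost between $f_t$ and $\tf_t$ for the bounded continuous cost $d^L=\chi(d_k)$. The function $D$ is continuous. Since $0\le d_k-d^L\le d_k^2/L$, every coupling $\gamma$ of $f_t$ and $\tf_t$ satisfies
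\begin{equation}\label{trunc}
0\le\int(d_k-d^L)\,d\gamma\le C/L.
\end{equation}
Only the constants written $C_L$ will depend on $L$.

\emph{Step 1.} Fix $t\in(0,T]$ and an optimal coupling $\gamma$ for $D(t)$. By Kantorovich duality \cite[Theorem 5.10]{Vi}, there are bounded functions $\phi,\psi$ with
\[
\phi(p)=\inf_{\tp}\big[d^L(p,\tp)-\psi(\tp)\big],\qquad\psi(\tp)=\inf_p\big[d^L(p,\tp)-\phi(p)\big],
\]
and $\phi(p)+\psi(\tp)=d^L(p,\tp)$ for $\gamma$-a.e.\ $(p,\tp)$. For $r<t$ it follows that
\begin{equation}\label{dual}
D(t)-D(r)\le\int\phi\,d(f_t-f_r)+\int\psi\,d(\tf_t-\tf_r).
\end{equation}

\emph{Step 2.} The derivatives of $d^L$ vanish unless $|p-\tp|^2\le L$. So its first two derivatives in $p$ are bounded by $C_L\jp p^n$, uniformly in $\tp$. Being an infimum, $\phi$ inherits the Lipschitz bound and the upper bound on the Hessian. Its mollifications $\phi_\eta$, $\eta\le1$, are admissible test functions, and
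\[
|\nabla\phi_\eta|\le C_L\jp p^n,\qquad\nabla^2\phi_\eta\le C_L\jp p^n\,\mathrm{Id}.
\]
By Taylor's formula and Lemma \ref{elem}-(ii), $\int_0^{2\pi}[\phi_\eta(p+a)-\phi_\eta(p)]d\varphi\le C_L(xy)^n\theta^2$. For a finite $K'\ge1$, \eqref{tail} then gives
\[
\cA_K\phi_\eta\le\cA_{K\wedge K'}\phi_\eta+C_L(xy)^n(K')^{1-2/\nu}.
\]
We insert this in \eqref{wbe} and let $\eta\to0$. Since $\cA_{K\wedge K'}\phi$ is bounded and continuous, we obtain
\[
\limsup_{r\uparrow t}\frac1{t-r}\int\phi\,d(f_t-f_r)\le\iint\cA_{K\wedge K'}\phi\,df_t\,df_t+C_L(K')^{1-2/\nu}.
\]
The same holds for $\psi$, $\tf$ and $\tK$.

\emph{Step 3.} Write $\cJ'=\cJ^{K\wedge K',\tK\wedge K'}$. We have $\phi(p)+\psi(\tp)\le d^L(p,\tp)$ everywhere, with equality $\gamma$-a.e., and $\tau$ preserves $d\varphi$. Hence, for $\gamma$-a.e.\ $\pp$ and all $\qq$,
\[
\cA_{K\wedge K'}\phi(p,q)+\cA_{\tK\wedge K'}\psi(\tp,\tq)\le\cJ'd^L(\pp,\qq).
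\]
By the concavity of $\chi$ and by \eqref{cuterr},
\[
\cJ'd^L\le\chi'(d_k(\pp))\,\cJ'd_k\le\cJ'd_k+C(\Lambda\Lambda_*)^nd_k(\pp)/L .
\]
We integrate against $\gamma\otimes\gamma$ and use \eqref{integ} with $\gamma_*=\gamma$. The terms containing $\Lambda^\alpha d_k$ have a non-positive sum, by the choice of $k$. We combine this with \eqref{trunc}, \eqref{dual} and Step 2, and let $K'\to\infty$. The result is
\[
\limsup_{r\uparrow t}\frac{D(t)-D(r)}{t-r}\le C\big(D(t)+1/L+(K\wedge\tK)^{1-2/\nu}\big).
\]
As $D$ is continuous, Gr\"onwall's lemma applies. It remains to let $L\to\infty$, using \eqref{trunc}.
\end{proof}

\subsection{Proof of Theorem \ref{wp}}
\emph{Points (i) and (ii).} For $K<\infty$, the equation is a differential equation on probability measures whose vector field is Lipschitz in total variation. It has a unique global solution $(f^K_t)$ starting from $f_0$. Its third moment is locally bounded, because $\jp{p'}\le\jp p+\jp q$. By Lemma \ref{mom} and Proposition \ref{stab}, $f^K_t$ converges in $\cW_2$ as $K\to\infty$, locally uniformly in $t$ and with bounded moments. By \eqref{cuterr}, $\cA_\infty\phi$ is continuous with polynomial growth, and we can pass to the limit in \eqref{wbe}. This proves existence. Uniqueness and (ii) follow from Proposition \ref{stab} with $K=\tK=\infty$, and the other claims in (i) from Lemma \ref{mom}. We also note that
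\begin{equation}\label{cutf}
\sup_{[0,T]}\cW_2^2(f^K_t,f_t)\le CK^{1-2/\nu}.
\end{equation}

\emph{Point (iii).} For $r>0$, let $\sS_r$ be the following Markov kernel on pairs $(p,q)$. With probability $1/(\jp p\jp q)$ it performs the collision with $\theta=G(r/B(g))$ and $\varphi$ uniform. Otherwise it does nothing. In the variables $(\bp+\bq,\omega)$, where $\omega$ is now the direction of $p$ in the center-of-momentum frame, $dp\,dq/(\jp p\jp q)$ is the product of a measure in $\bp+\bq$ and of the uniform measure on $\mathbb S^2$. Hence $\sS_r$ is reversible for $J_0\otimes J_0$.

Write $F=f\otimes f$, let $(\cdot)_1$ denote the first marginal, and put $\sS=\int_0^1\sS_r\,dr$. The equation with cutoff $K$ reads
\[
\partial_tf=2\pi\int_0^K\big[(\sS_rF)_1-f\big]dr .
\]
Let $\cH$ also denote the entropy relative to $J_0\otimes J_0$. By superadditivity and contraction of entropy, $2\cH((\sS_rF)_1)\le\cH(\sS_rF)\le2\cH(f)$. By reversibility, $\cH(F)-\cH(\sS F)$ is the relative entropy of $F(dv)\sS(v,dv')$ with respect to $(\sS F)(dv')\sS(v',dv)$. The marginals in $v$ of these two measures are $F$ and $\sS^2F$. Pinsker's inequality therefore gives
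\[
\cH(F)-\cH(\sS F)\ge\tfrac12\mathcal D(f),\qquad\mathcal D(f)=\|F-\sS^2F\|^2,
\]
where $\|\cdot\|$ is the total variation norm. By convexity, one step of the explicit Euler scheme, of length $h\le1/(2\pi K)$, lowers $\cH$ by at least $\pi h\mathcal D/2$. Both $\cH$ and $\mathcal D$ are weakly lower semicontinuous, the latter because $\sS$ preserves bounded continuous functions. Letting $h\to0$ and then $K\to\infty$, we get
\[
\cH(f_t)+\frac\pi2\int_0^t\mathcal D(f_r)\,dr\le\cH(f_0).
\]
By uniqueness we can restart at any time, so $\cH(f_t)$ is non-increasing.

Let $\alpha>0$. The moments are then bounded. Hence $(f_t)$ is relatively compact for $\cW_2$, and $t\mapsto\int\phi\,df_t$ is uniformly Lipschitz for each $\phi\in C^2_b$. It follows that every limit point $f_\infty$ has the momentum and the energy of $f_0$, has finite entropy, and satisfies $\mathcal D(f_\infty)=0$. For $F=f_\infty\otimes f_\infty$ we deduce that $\cH(\sS F)=\cH(F)$. Denoting by $\varrho$ the density of $F$ with respect to $J_0\otimes J_0$, this means that $\varrho(v)=\sS\varrho(v')$ for a.e.\ transition $v\to v'$. The kernel $\sS$ does nothing with positive probability, so $\sS\varrho=\varrho$. Thus $\varrho$ is invariant under a.e.\ collision with $\theta\in(G(1/B(g)),\pi/2)$. Such collisions connect each sphere $\{\bp+\bq=\text{const}\}$, whence
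\[
f_\infty(p)f_\infty(q)=f_\infty(p')f_\infty(q')\quad\text{for a.e. }(p,q,\omega).
\]
It is classical that a probability density with finite energy and entropy which satisfies this identity is a J\"uttner distribution; see \cite{An,CK}. Finally, two J\"uttner distributions $J,J'$ with the same momentum and energy coincide, since then $\int(J-J')\log(J/J')=0$. \qed

\section{The first coupling}

\subsection{The particle system without cutoff}

\begin{prop}\label{master}
Fix $N\ge2$ and a compactly supported law $F_0$ on $(\rd)^N$. The master equation $\frac d{dt}\int\phi\,dF_t=\int\cL_{N,\infty}\phi\,dF_t$, $\phi\in C^2_c$, has a unique weakly continuous probability solution starting from $F_0$. It is the weak limit, as $K\to\infty$, of the law at time $t$ of the system with cutoff $K$.
\end{prop}

\begin{proof}
Testing with functions of the total energy shows that every solution, with or without cutoff, stays in a fixed compact set. Couple the collisions of the pair $i<j$ in two configurations through the isometry of Lemma \ref{jump}. The differences $\delta_i=p_i-\tp_i$ and $\delta_j=p_j-\tp_j$ then jump by $\Delta$ and $-\Delta$. By \eqref{E1}, \eqref{E2} and \eqref{cuterr}, the coupled generator maps $\sum_i|\delta_i|^2$ to a function bounded above by $C(\sum_i|\delta_i|^2+(K\wedge\tK)^{1-2/\nu})$. Here $C$ depends on $N$ and on the compact set.

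The duality argument of Proposition \ref{stab} now applies to this quadratic cost. No truncation is needed, since the infima defining the potentials are taken over a compact set. For solutions with cutoffs $K,\tK\in[1,\infty]$ and the same initial law, it gives
\[
\sup_{[0,T]}\cW_2^2(F_t,\tilde F_t)\le C_T(K\wedge\tK)^{1-2/\nu}.
\]
This proves uniqueness and convergence. The limit solves the master equation by \eqref{cuterr}.
\end{proof}

The solutions issued from Dirac masses are the transition probabilities of the system without cutoff. For any initial law, its law at time $t$ is thus the weak limit of the laws with cutoff. In the rest of the paper we fix $f_0\in\cP_\infty$, $T>0$, $N\ge2$ and a finite $K\ge1$.

\subsection{The coupling}
For $\mathbf w\in(\rd)^N$, let $\mu_{\mathbf w}=N^{-1}\sum_j\delta_{w_j}$. By \cite[Corollary 5.22]{Vi}, one can choose a $\cW_2$-optimal coupling of $f^K_t$ and $\mu_{\mathbf w}$ measurably in $(t,\mathbf w)$. Represent its conditional law, given that the second coordinate equals $w_j$, as the image of the Lebesgue measure on $[0,1]$ by a jointly measurable map $\xi\mapsto\Pi^j_t(\mathbf w,\xi)$. Then, for every measurable $\phi\ge0$,
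\begin{equation}\label{ot}
\begin{gathered}
\frac1N\sum_j\int_0^1\phi(\Pi^j_t(\mathbf w,\xi))\,d\xi=\int\phi\,df^K_t,\\
\frac1N\sum_j\int_0^1|\Pi^j_t(\mathbf w,\xi)-w_j|^2d\xi=\cW_2^2(\mu_{\mathbf w},f^K_t).
\end{gathered}
\end{equation}

Let $P^1_0,\dots,P^N_0$ be independent with law $f_0$. Let $\Xi_{ij}=\Xi_{ji}$, $1\le i\le j\le N$, be Poisson measures on $[0,\infty)\times[0,1]\times[0,K]\times[0,2\pi)$ with intensity $N^{-1}dt\,d\xi\,dz\,d\varphi$. They are independent of each other and of the initial values. We define
\begin{align*}
P^i_t&=P^i_0+\sum_{j=1}^N\int_{r\le t}a_K(P^i_{r-},P^j_{r-},z,\varphi)\,\Xi_{ij}(dr,d\xi,dz,d\varphi),\\
W^i_t&=P^i_0+\sum_{j=1}^N\int_{r\le t}a_K(W^i_{r-},\Pi^j,z,\tau^{ij}\varphi)\,\Xi_{ij}(dr,d\xi,dz,d\varphi).
\end{align*}
Here $\Pi^j=\Pi^j_r(\mathbf W_{r-},\xi)$ with $\mathbf W=(W^1,\dots,W^N)$, and
\[
\tau^{ij}=\tau\big((P^i_{r-},W^i_{r-}),(P^j_{r-},\Pi^j)\big).
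\]
There are finitely many atoms on $[0,T]$, so these equations are solved jump by jump. Since $a_K$ is antisymmetric and vanishes for $p=q$, the process $(P^i)_{i\le N}$ has generator $\cL_{N,K}$.

\begin{lem}\label{law}
For all $i$ and $t$, the law of $W^i_t$ is $f^K_t$.
\end{lem}

\begin{proof}
Consider the point measure made of the marks $(r,\Pi^j,z,\tau^{ij}\varphi)$ used by $W^i$. By \eqref{ot}, and since isometries preserve $d\varphi$, its compensator is $dr\,f^K_r(dq)\,dz\,d\varphi$. This compensator is deterministic. The point measure is therefore Poisson and independent of the initial values \cite[Theorem II.4.8]{JaS}. So the law of $W^i_t$ solves the linear equation with generator $\phi\mapsto\int\cA_K\phi(\cdot,q)f^K_t(dq)$. This equation has bounded rates, and $f^K_t$ is its only solution starting from $f_0$.
\end{proof}

\subsection{Empirical moments}
To apply \eqref{integ} to empirical measures, we need their moments to be bounded with high probability. Put
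\[
Y_m^P(t)=\frac1N\sum_i\jp{P^i_t}^m,\qquad Y_m^W(t)=\frac1N\sum_i\jp{W^i_t}^m,\qquad
\Omega_0=\{Y_1^P(0)\le m_1(f_0)+1\}.
\]

\begin{lem}\label{conc}
For every integer $m\ge2$ there is a constant $M_m\ge\sup_{[0,T]}m_m(f^K_t)$, independent of $N$ and $K$, such that for $Y=Y^P_m$ and for $Y=Y^W_m$,
\[
\sup_{[0,T]}\E[\ind_{\Omega_0}Y(t)]\le M_m,\qquad\mathbb P\Big(\Omega_0,\ \sup_{[0,T]}Y>M_m\Big)\le\frac{C_m}N .
\]
\end{lem}

\begin{proof}
Write $Y(t)=Y(0)+\int_0^tb(r)\,dr+\mathsf M_t$, where $\mathsf M$ is a martingale. We claim that $b\le C_mY$ on $\Omega_0$. For $Y^P_m$, this is Lemma \ref{povz}-(ii) for the empirical measure, whose energy is conserved. For $Y^W_m$, we use \eqref{ot}, Lemma \ref{mom}, and the bound $\cA_K\jp\cdot^m\le C_mx^my^{m+1}$ given by Lemma \ref{povz}-(i). Gr\"onwall's lemma yields the first estimate, for every $m$.

A collision changes $\jp p^m$ by at most $C_m\theta(xy)^m$, and $\int_0^\infty\theta^2dz\le Cxy$. An atom of $\Xi_{ij}$ moves at most two terms of $Y$, each carrying a factor $1/N$. The first estimate, at the order $4m+2$, thus gives $\E[\ind_{\Omega_0}\mathsf M_T^2]\le C_m/N$. By the inequalities of Doob and Chebyshev, outside a part of $\Omega_0$ of probability at most $C_m/N$, we have $\sup_{[0,T]}|\mathsf M|\le1$ and $Y(0)\le m_m(f_0)+1$. There, Gr\"onwall's lemma gives $Y\le(m_m(f_0)+2)e^{C_mT}$.
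\end{proof}

From now on we set $M=2M_9$, and we fix an integer $k$ such that
\begin{equation}\label{choice}
\kappa_k\ge7C_0M^{4/3}.
\end{equation}

\section{The second coupling}

We measure how far the nonlinear processes are from their common law by
\[
e_{N,K}=\sup_{[0,T]}\E\big[\cW_2^2(\mu_{\mathbf W_t},f^K_t)\big].
\]
This quantity is bounded, uniformly in $N$ and $K$, by Lemmas \ref{mom} and \ref{law}.

\subsection{Estimate of the Wasserstein distance}

\begin{prop}\label{first}
For every $\e\in(0,1)$,
\[
\sup_{[0,T]}\E\Big[\ind_{\Omega_0}\frac1N\sum_id_k(P^i_t,W^i_t)\Big]\le C_\e\big(e_{N,K}^{1-\e}+N^{-1/2}+K^{1-2/\nu}\big).
\]
\end{prop}

\begin{proof}
Let $h(t)$ be the expectation on the left, so that $h(0)=0$. With $\Pi^j=\Pi^j_t(\mathbf W_t,\xi)$, introduce the random measures
\[
\gamma=\frac1N\sum_i\delta_{(P^i_t,W^i_t)},\qquad\gamma_*=\frac1N\sum_j\int_0^1\delta_{(P^j_t,\Pi^j)}\,d\xi .
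\]
By It\^o's formula,
\[
h'(t)=\E[\ind_{\Omega_0}Q_t],\qquad Q_t=\iint\cJ^{K,K}d_k\,d\gamma\,d\gamma_* .
\]

\emph{Step 1.} We first compare $\gamma_*$ with $\gamma$. For $b\in\{0,\alpha\}$ and $p,v,v'\in\rd$, we claim that
\begin{equation}\label{tri}
(\Lambda^bd_k)(p,v')\le6\,(\Lambda^bd_k)(p,v)+C_k(\jp p\jp v\jp{v'})^{k+3}|v-v'|^2 .
\end{equation}
If $|v-v'|\le1/(k+1)$, then $\jp{v'}\le(1+\frac1{k+1})\jp v$. Replacing $v$ by $v'$ thus multiplies the weight $\Lambda^b(\jp p^k+\jp v^k)$ by at most $3$, and we use $|p-v'|^2\le2|p-v|^2+2|v-v'|^2$. If $|v-v'|>1/(k+1)$, the last term of \eqref{tri} alone bounds the left side. This proves the claim. Consequently,
\[
\int\Lambda^bd_k\,d\gamma_*\le6\int\Lambda^bd_k\,d\gamma+CZ_t,
\]
where
\[
Z_t=\frac1N\sum_j\int_0^1\big(\jp{P^j_t}\jp{W^j_t}\jp{\Pi^j}\big)^{k+3}|W^j_t-\Pi^j|^2d\xi .
\]
H\"older's inequality with exponents $1/(1-\e)$ and $1/\e$, together with \eqref{ot} and Lemma \ref{conc}, gives $\E[\ind_{\Omega_0}Z_t]\le C_\e e_{N,K}^{1-\e}$.

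\emph{Step 2.} Let $\Omega_1$ be the part of $\Omega_0$ on which $Y^P_m$ and $Y^W_m$ stay below $M_m$ on $[0,T]$, for $m=9$ and $m=n(k)$. The second marginal of $\gamma_*$ is $f^K_t$ by \eqref{ot}. So on $\Omega_1$ we may use \eqref{integ}, with $M=2M_9$ and $M'=2M_{n(k)}$. By Step 1, the total coefficient of $\int\Lambda^\alpha d_k\,d\gamma$ is at most $7C_0M-\kappa_kM^{-1/3}$, which is non-positive by \eqref{choice}. Hence, on $\Omega_1$,
\[
Q_t\le C\Big(\int d_k\,d\gamma+Z_t+K^{1-2/\nu}\Big).
\]

\emph{Step 3.} By \eqref{cuterr} and Lemma \ref{conc}, we have $\E[\ind_{\Omega_0}Q_t^2]\le C$ and $\mathbb P(\Omega_0\setminus\Omega_1)\le C/N$. The event $\Omega_0\setminus\Omega_1$ thus contributes at most $CN^{-1/2}$ to $h'(t)$. Altogether,
\[
h'\le Ch+C_\e\big(e_{N,K}^{1-\e}+N^{-1/2}+K^{1-2/\nu}\big),
\]
and we conclude by Gr\"onwall's lemma.
\end{proof}

\subsection{A second coupling}

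\begin{prop}\label{second}
We have $e_{N,K}\le C(N^{-1/3}+K^{1-2/\nu})$.
\end{prop}

\begin{proof}
Let $\ell=\lfloor N^{2/3}\rfloor$. Split $\{1,\dots,N\}$ into blocks whose sizes lie between $\ell$ and $2\ell$, and let $\mathsf B(i)$ be the block containing $i$.

\emph{Step 1.} Take new Poisson measures $\tilde\Xi_{ij}$, with the same intensity as $\Xi_{ij}$, one for each \emph{ordered} pair $(i,j)$. They are independent of each other and of everything else. Define
\begin{align*}
\tW^i_t=P^i_0&+\sum_{j\notin\mathsf B(i)}\int_{r\le t}a_K(\tW^i_{r-},\Pi^j,z,\tilde\tau^{ij}\tau^{ij}\varphi)\,\Xi_{ij}(dr,d\xi,dz,d\varphi)\\
&+\sum_{j\in\mathsf B(i)}\int_{r\le t}a_K(\tW^i_{r-},\Pi^j,z,\varphi)\,\tilde\Xi_{ij}(dr,d\xi,dz,d\varphi),
\end{align*}
where $\Pi^j=\Pi^j_r(\mathbf W_{r-},\xi)$ as before and $\tilde\tau^{ij}=\tau((W^i_{r-},\tW^i_{r-}),(\Pi^j,\Pi^j))$.

As in Lemma \ref{law}, the marks used by $\tW^i$ have compensator $dr\,f^K_r(dq)\,dz\,d\varphi$. Two different indices of one block use no common Poisson measure. For a given block $\mathsf B$, the marks, labelled by $i\in\mathsf B$, therefore form a single point measure with deterministic compensator and without simultaneous atoms. It is Poisson and independent of the initial values. Each $\tW^i$ is a function of $P^i_0$ and of its own marks. Hence the variables $(\tW^i_t)_{i\in\mathsf B}$ are independent, with law $f^K_t$.

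\emph{Step 2.} Let $u(t)=N^{-1}\sum_i\E[d_k(\pp_i)]$, where $\pp_i=(W^i_t,\tW^i_t)$, and put $\Lambda_i=\Lambda(\pp_i)$. In It\^o's formula for $d_k(\pp_i)$, an index $j\notin\mathsf B(i)$ contributes
\[
\frac1N\int_0^1\cJ^{K,K}d_k\big(\pp_i,(\Pi^j,\Pi^j)\big)\,d\xi .
\]
For $j\in\mathsf B(i)$, the two components jump separately. By \eqref{taylor}, \eqref{tail} and \eqref{cuterr}, the contribution of such an index differs from the expression above by at most $CN^{-1}\int_0^1(\Lambda_i^n+\jp{\Pi^j}^n)\,d\xi$. Each index belongs to a block of size at most $2\ell$. Averaging over $i$ and using \eqref{ot} and Lemma \ref{mom}, we get
\[
u'(t)\le\frac1N\sum_i\E\int\cJ^{K,K}d_k\big(\pp_i,(q,q)\big)f^K_t(dq)+\frac{C\ell}N .
\]
We apply Lemma \ref{main}, in which now $d_k(\qq)=0$. By \eqref{choice} and Jensen's inequality,
\[
\int\big(C_0\jp q^9-\kappa_k\jp q^{-3}\big)f^K_t(dq)\le0 .
\]
Hence $u'\le C(u+\ell/N+K^{1-2/\nu})$. Since $u(0)=0$, we obtain $u\le C(\ell/N+K^{1-2/\nu})$ on $[0,T]$.

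\emph{Step 3.} By \cite[Theorem 1]{FG1}, the empirical measure of $m$ independent samples from a law $f$ on $\rd$ is at mean squared $\cW_2$-distance at most $C\,m_5(f)^{2/5}m^{-1/2}$ from $f$. We apply this to each block. By the convexity of $\cW_2^2$,
\begin{align*}
\E\big[\cW_2^2(\mu_{\mathbf W_t},f^K_t)\big]
&\le2u(t)+2\sum_{\mathsf B}\frac{|\mathsf B|}N\,\E\Big[\cW_2^2\Big(\frac1{|\mathsf B|}\sum_{i\in\mathsf B}\delta_{\tW^i_t},f^K_t\Big)\Big]\\
&\le C\big(\ell/N+K^{1-2/\nu}+\ell^{-1/2}\big).
\end{align*}
The choice of $\ell$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{chaos}}
Let $K<\infty$. The triangle inequality gives
\[
\cW_2^2(\mu^{N,K}_t,f_t)\le\frac3N\sum_i|P^i_t-W^i_t|^2+3\cW_2^2(\mu_{\mathbf W_t},f^K_t)+3\cW_2^2(f^K_t,f_t).
\]
By Propositions \ref{first} and \ref{second} and by \eqref{cutf},
\[
\sup_{[0,T]}\E\big[\ind_{\Omega_0}\cW_2^2(\mu^{N,K}_t,f_t)\big]\le C_\e\big(N^{-1/3}+K^{1-2/\nu}\big)^{1-\e}.
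\]
On the complement of $\Omega_0$ we use conservation of energy, which gives $Y^P_2(t)\le N\,Y^P_1(0)^2$. Thus
\[
\cW_2^2(\mu^{N,K}_t,f_t)\le2N\,Y^P_1(0)^2+2m_2(f_t).
\]
The eighth central moment of $Y^P_1(0)$ is $O(N^{-4})$, so that $\mathbb P(\Omega_0^c)\le CN^{-4}$. By the Cauchy--Schwarz inequality, $\Omega_0^c$ contributes at most $C/N$. This proves the theorem for finite $K$.

Finally, $\mathbf w\mapsto\cW_2^2(\mu_{\mathbf w},f_t)$ is continuous and non-negative. Letting $K\to\infty$ with $N$ fixed, Proposition \ref{master} and Fatou's lemma give the case $K=\infty$. \qed

\begin{thebibliography}{99}

\bibitem{ACJ} A. Alfonsi, J. Corbetta and B. Jourdain. Evolution of the Wasserstein distance between the marginals of two Markov processes. \emph{Bernoulli} 24, 2018.

\bibitem{An} H. Andr\'easson. Regularity of the gain term and strong $L^1$ convergence to equilibrium for the relativistic Boltzmann equation. \emph{SIAM J. Math. Anal.} 27, 1996.

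\bibitem{CK} C. Cercignani and G. M. Kremer. \emph{The Relativistic Boltzmann Equation: Theory and Applications}. Birkh\"auser, 2002.

\bibitem{CF1} R. Cortez and J. Fontbona. Quantitative propagation of chaos for generalized Kac particle systems. \emph{Ann. Appl. Probab.} 26, 2016.

\bibitem{CF2} R. Cortez and J. Fontbona. Quantitative uniform propagation of chaos for Maxwell molecules. \emph{Comm. Math. Phys.} 357, 2018.

\bibitem{DM} L. Desvillettes and C. Mouhot. Stability and uniqueness for the spatially homogeneous Boltzmann equation with long-range interactions. \emph{Arch. Ration. Mech. Anal.} 193, 2009.

\bibitem{DE} M. Dudy\'nski and M. L. Ekiel-Je\.zewska. Global existence proof for relativistic Boltzmann equation. \emph{J. Stat. Phys.} 66, 1992.

\bibitem{FGM} J. Fontbona, H. Gu\'erin and S. M\'el\'eard. Measurability of optimal transportation and convergence rate for Landau type interacting particle systems. \emph{Probab. Theory Related Fields} 143, 2009.

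\bibitem{FGu} N. Fournier and H. Gu\'erin. On the uniqueness for the spatially homogeneous Boltzmann equation with a strong angular singularity. \emph{J. Stat. Phys.} 131, 2008.

\bibitem{FG1} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162, 2015.

\bibitem{FG2} N. Fournier and A. Guillin. From a Kac-like particle system to the Landau equation for hard potentials and Maxwell molecules. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50, 2017.

\bibitem{FH} N. Fournier and D. Heydecker. Stability, well-posedness and regularity of the homogeneous Landau equation for hard potentials. \emph{Ann. Inst. H. Poincar\'e C} 38, 2021.

\bibitem{FMi} N. Fournier and S. Mischler. Rate of convergence of the Nanbu particle system for hard potentials and Maxwell molecules. \emph{Ann. Probab.} 44, 2016.

\bibitem{FMo} N. Fournier and C. Mouhot. On the well-posedness of the spatially homogeneous Boltzmann equation with a moderate angular singularity. \emph{Comm. Math. Phys.} 289, 2009.

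\bibitem{He} D. Heydecker. Kac's process with hard potentials and a moderate angular singularity. \emph{Arch. Ration. Mech. Anal.} 244, 2022.

\bibitem{JaS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem{JS} J. W. Jang and R. M. Strain. Asymptotic stability of the relativistic Boltzmann equation without angular cut-off. \emph{Ann. PDE} 8, 2022.

\bibitem{JSY} J. W. Jang, R. M. Strain and S.-B. Yun. Propagation of uniform upper bounds for the spatially homogeneous relativistic Boltzmann equation. \emph{Arch. Ration. Mech. Anal.} 241, 2021.

\bibitem{Kac} M. Kac. Foundations of kinetic theory. In \emph{Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability}, vol. III, 1956.

\bibitem{LR} H. Lee and A. D. Rendall. The spatially homogeneous relativistic Boltzmann equation with a hard potential. \emph{Comm. Partial Differential Equations} 38, 2013.

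\bibitem{LXZ} C. Liu, L. Xu and A. Zhang. Rate of convergence of the Kac particle system for the Boltzmann equation with hard potentials. arXiv preprint, September 2024.

\bibitem{LXZ2} C. Liu, L. Xu and A. Zhang. Quantitative propagation of chaos for the Boltzmann equation with moderately soft potentials. arXiv:2607.13825, 2026.

\bibitem{MM} S. Mischler and C. Mouhot. Kac's program in kinetic theory. \emph{Invent. Math.} 193, 2013.

\bibitem{MW} S. Mischler and B. Wennberg. On the spatially homogeneous Boltzmann equation. \emph{Ann. Inst. H. Poincar\'e C} 16, 1999.

\bibitem{SW} R. M. Strain and Z. Wang. Uniqueness of bounded solutions for the homogeneous relativistic Landau equation with Coulomb interactions. \emph{Quart. Appl. Math.} 78, 2020.

\bibitem{SY} R. M. Strain and S.-B. Yun. Spatially homogeneous Boltzmann equation for relativistic particles. \emph{SIAM J. Math. Anal.} 46, 2014.

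\bibitem{Ta} H. Tanaka. Probabilistic treatment of the Boltzmann equation of Maxwellian molecules. \emph{Z. Wahrsch. Verw. Gebiete} 46, 1978.

\bibitem{Vi} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
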